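\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\cov}{\operatorname{\mathsf{cov}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\cc}{{\mathfrak c}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{A note on unions of Prikry sets and of strongly meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming $\CH$ or $\MA$, we prove that the Prikry subsets of a Polish
group form an ideal only if the group is locally compact, and that the
strongly meager subsets of a non-discrete locally compact Polish group
never do. Under $\CH$ the strongly meager sets do not even generate
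the $\sigma$-ideal of very meager sets.
\end{abstract}
\maketitle

Throughout, $G$ is a non-discrete Polish group and $\M$ is the ideal of
its meager subsets. When $G$ is locally compact, $\N$ is the ideal of
sets of Haar measure zero. The letter $\I$ stands for either ideal. Both
are invariant under inversion and under left and right translations.

\begin{definition}
A set $X\subseteq G$ belongs to $\I^\star$ if for every $A\in\I$ there
is $t\in G$ with $X\cap At=\emptyset$ (equivalently, if $AX\neq G$ for
all $A\in\I$). Members of $\M^\star$ are called Prikry sets, and members
of $\N^\star$ are called strongly meager.
\end{definition}

Passing from $X$ to $X^{-1}$ gives the convention with $XA$ in place of
$AX$, so nothing below depends on the choice of side.

\begin{theorem}[\cite{GMS} for $\mathbb R$; \cite{Kys}, \cite{Fre}]\label{gms}
If $G$ is locally compact, then $\M^\star$ consists of the sets of
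strong measure zero in a right-invariant metric. In particular it is a
$\sigma$-ideal.
\end{theorem}

Under $\CH$ this description of $\M^\star$ fails in $\mathbb Z^\omega$
\cite{HWZ}. More generally, it fails in the non-locally compact groups
that have an invariant metric or are closed subgroups of $S_\infty$
\cite{HZap}. See \cite{HZin} for a survey, and \cite{CPZ} for recent work
on subideals of $\M$ in $\mathbb Z^\omega$. These results leave a basic
question:
\begin{quote}
In an arbitrary Polish group, is the union of two Prikry sets a Prikry
set?
\end{quote}
As far as we know, this was open for every group that is not locally
compact, including $\mathbb Z^\omega$. On the measure side there is the
following result.

\begin{theorem}[Bartoszy\'nski and Shelah, \cite{BS}]
Under $\CH$, there are two strongly meager subsets of $2^\omega$ whose
union is not strongly meager.
\end{theorem}

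Its proof uses the product structure of $2^\omega$ and an
$\omega_1$-tree of perfect sets. The authors note that a forcing version
gives the same conclusion in a model without $\CH$. We settle the
question of unions for both ideals and all groups.

\begin{theorem}\label{main}
\begin{enumerate}
\item Assume $\cov(\M)=\cc$. Then $\M^\star$ is an ideal if and only if
  $G$ is locally compact.
\item Assume $\cov(\N)=\cc$. If $G$ is locally compact, for instance if
  $G=\mathbb R$, then $\N^\star$ is not an ideal.
\end{enumerate}
\end{theorem}

One obtains a $\sigma$-ideal containing $\N^\star$ by allowing countably
many translations.

\begin{definition}[Kysiak, \cite{Kys}]
A set $X\subseteq G$ is very meager if for every $A\in\N$ there are
$t_0,t_1,\ldots\in G$ with $X\cap\bigcap_n At_n=\emptyset$.
\end{definition}

It is natural to ask whether every very meager set is a countable union
of strongly meager sets. The answer is strongly negative. To our
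knowledge this is new even for $2^\omega$.

\begin{theorem}\label{very}
Assume $\CH$ and let $G$ be locally compact. There is an uncountable
very meager set all of whose strongly meager subsets are countable.
\end{theorem}

The idea behind both theorems comes from Bartoszy\'nski's note
\cite{Bar}. Carlson \cite{Car} showed that in $2^\omega$ every meager set
$H$ has a meager companion $A$ such that the intersection of any two
translates of $A$ contains a translate of $H$. In \cite{Bar} the analogue
for null sets is refuted by averaging. Two random translates of a set of
density $\delta$ overlap in density $\delta^2$ on average, and this leaves
no room for a translate of a fixed set of larger density. The result was
extended to $\mathbb R$ in \cite{Kys} and to locally compact abelian
groups in \cite{Bal}.

We show that the same obstruction appears for category once local
compactness fails. We also make it strong enough to survive a transfinite
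induction, in the following form.
\begin{quote}
($\psi_\I$) There are $H\in\I$ and sets $R(A,B)\in\I$, for $A,B\in\I$,
with this property. Let $\mathcal A,\mathcal B\subseteq\I\times G$ have
size less than $\cov(\I)$, and let $st^{-1}\notin R(A,B)$ for all
$(A,s)\in\mathcal A$ and $(B,t)\in\mathcal B$. Then for every $z\in G$,
$$Hz\not\subseteq\bigcup_{(A,s)\in\mathcal A}As\quad\text{or}\quad
  Hz\not\subseteq\bigcup_{(B,t)\in\mathcal B}Bt.$$
\end{quote}

Theorem \ref{main} follows from Theorem \ref{gms} together with Theorems
\ref{induction}, \ref{category} and \ref{measure} below. We use the
standard facts (see \cite{BJ}) that a nonempty Polish space is not a union
of fewer than $\cov(\M)$ meager sets, and that it is not a union of fewer
than $\cov(\N)$ sets that are null for a given nonzero $\sigma$-finite
Borel measure.

\begin{theorem}\label{induction}
If $\psi_\I$ holds and $\cov(\I)=\cc$, then there are
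$X_1,X_2\in\I^\star$ with $X_1\cup X_2\notin\I^\star$.
\end{theorem}
\begin{proof}
Let $\{A_\alpha:\alpha<\cc\}$ list the Borel members of $\I$, and let
$G=\{z_\alpha:\alpha<\cc\}$. At stage $\alpha$ choose first $s_\alpha$ and
then $t_\alpha$ so that
\begin{align*}
s_\alpha&\notin\bigcup_{\beta<\alpha}A_\alpha^{-1}x_\beta\ \cup\
  \bigcup_{\beta<\alpha}R(A_\alpha,A_\beta)t_\beta,\\
t_\alpha&\notin\bigcup_{\beta<\alpha}A_\alpha^{-1}x_\beta\ \cup\
  \bigcup_{\beta\le\alpha}R(A_\beta,A_\alpha)^{-1}s_\beta.
\end{align*}
This is possible since $\cov(\I)=\cc$. Now
$s_\beta t_\gamma^{-1}\notin R(A_\beta,A_\gamma)$ for all
$\beta,\gamma\le\alpha$. By $\psi_\I$ there is $x_\alpha\in Hz_\alpha$
lying outside $\bigcup_{\beta\le\alpha}A_\beta s_\beta$ or outside
$\bigcup_{\beta\le\alpha}A_\beta t_\beta$. Put $x_\alpha$ into $X_1$ in
the first case, and into $X_2$ otherwise.

For every $\alpha$ we have
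$X_1\cap A_\alpha s_\alpha=X_2\cap A_\alpha t_\alpha=\emptyset$. Indeed,
the points $x_\beta$ with $\beta<\alpha$ were avoided when $s_\alpha$ and
$t_\alpha$ were chosen, and the remaining points were chosen to avoid the
relevant set. So $X_1,X_2\in\I^\star$, while $X_1\cup X_2$ meets every set
$Hz$.
\end{proof}

\begin{theorem}\label{category}
If $G$ is not locally compact, then $\psi_\M$ holds.
\end{theorem}
\begin{proof}
Fix a compatible right-invariant metric $d$. Distances and diameters
refer to $d$. Write $U(x,r)$ for its open balls and put $U_r=U(1,r)$, so
that $U_r^{-1}=U_r$ and $U_rU_{r'}\subseteq U_{r+r'}$. The metric
$$d^*(x,y)=d(x,y)+d(x^{-1},y^{-1})=d(xy^{-1},1)+d(x^{-1}y,1)$$
is compatible and complete \cite[Section 1.2]{BK}.

If some $U_r$ were $d$-totally bounded, then by symmetry it would be
$d^*$-totally bounded, and $G$ would be locally compact. So we can fix a
decreasing sequence of numbers $0<\rho_m\le2^{-m}$ and points
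$u^m_i\in U_{2^{-m}}$, for $m,i\in\omega$, such that
$d(u^m_i,u^m_{i'})\ge\rho_m$ for $i\neq i'$. Fix also a dense set
$Q=\{q_l:l\in\omega\}$ and a base $\{O_n:n\in\omega\}$ of nonempty open
sets.

We define by induction sets $P_n\subseteq Q$ and closed sets $E_n$. Let
$P_n$ be a maximal $2^{-n}$-separated subset of
$Q\setminus\bigcup_{j<n}E_j$. The set $P_0\cup\dots\cup P_n$ is closed and
nowhere dense. Pick a point of $O_n$ outside it, and pick $m_n$ such that
the distance from this point to the set exceeds $5\cdot2^{-m_n}$. Let
$E_n\subseteq O_n$ be a closed neighborhood of the point, so small that
\begin{enumerate}
\item[(a)] $d(E_n,P_0\cup\dots\cup P_n)>4\cdot2^{-m_n}$ and
  $\diam E_n<\rho_{m_n}/3$,
\item[(b)] $E_n^{-1}E_n\subseteq U_{2^{-n}}$, and
  $b^{-1}E_nE_n^{-1}b\subseteq U_{2^{-n}}$ whenever $b=u^m_iq_l$ with
  $m,i,l\le n$.
\end{enumerate}
Let $P=\bigcup_nP_n$ and let $H$ be the closure of $P$. Since $P$ misses
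every $E_n$, the nonempty closed set $H$ is nowhere dense. By the
maximality of $P_n$,
\begin{equation}\label{net}
x\notin\bigcup_{j<n}E_j\ \Longrightarrow\ d(x,H)\le2^{-n}.
\end{equation}
The set $H$ is related to the nowhere dense sets used in \cite{HWZ} and
\cite{HZap}. What we need is that few of its translates fit into any one
nowhere dense set.

\begin{lemma}\label{compact}
Let $O$ be an open set meeting $H$, and let $F$ be nowhere dense. Then
$L=\{z:(H\cap O)z\subseteq F\}$ is contained in a $\sigma$-compact set.
\end{lemma}
\begin{proof}
Take $n_0$ and $p=q_l\in P_{n_0}\cap O$. Choose $r=2^{-m}$ so small that
$U(p,4r)$ is contained in $O$ and misses $E_j$ for all $j<n_0$. If $E_j$
meets $U(p,4r)$, then $m_j>m$ by (a), and so $\diam E_j<\rho_m/3$. Let
$V=\{y:py\in U(p,r)\}$, an open neighborhood of $1$. We claim that
\begin{quote}
if $Y\subseteq V$ is not $d^*$-totally bounded, then $(H\cap O)Y^{-1}$ is
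somewhere dense.
\end{quote}

Choose $n\ge m,l$ and points $y_k\in Y$, $k\in\omega$, with
$d^*(y_k,y_{k'})\ge4\cdot2^{-n}$ for $k\neq k'$. Let $b_i=u^m_ip$ for
$i\le n$. For each $k$, the $n+1$ points $b_iy_k$ lie in $U(p,2r)$ and are
$\rho_m$-separated. A set $E_j$ at distance less than $\rho_m/3$ from one
of them meets $U(p,4r)$. It therefore has diameter less than $\rho_m/3$,
and is not that close to any other of these points. Hence for each $k$
there is $i\le n$ such that $d(b_iy_k,E_j)\ge\rho_m/3$ for all $j<n$.
Passing to a subsequence, we may assume that the same $b=b_i$ works for
all $k$.

Consider any $c$ in the open neighborhood
$W=U(b,\rho_m/3)\cap bU_{2^{-n}}$ of $b$. By right invariance, every
$cy_k$ lies in $U(p,3r)$ and outside $\bigcup_{j<n}E_j$. Suppose that
$j\ge n$ and $cy_k,cy_{k'}\in E_j$. Write $c=bv$ with $v\in U_{2^{-n}}$.
By (b),
$$y_k^{-1}y_{k'}\in E_j^{-1}E_j\subseteq U_{2^{-n}}\quad\text{and}\quad
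y_ky_{k'}^{-1}\in v^{-1}(b^{-1}E_jE_j^{-1}b)v\subseteq U_{3\cdot2^{-n}}.$$
So $d^*(y_k,y_{k'})<4\cdot2^{-n}$, which means that $k=k'$.

Thus each $E_j$ contains $cy_k$ for at most one $k$, and \eqref{net} gives
$d(cy_k,H)\to0$. As $cy_k\in U(p,3r)$ and $U(p,4r)\subseteq O$, we get
$$d\big(c,(H\cap O)y_k^{-1}\big)=d(cy_k,H\cap O)\longrightarrow0.$$
Hence $(H\cap O)Y^{-1}$ is dense in $W$, and the claim is proved.

For $g\in G$ let $Y=V\cap gL^{-1}$. Then
$(H\cap O)Y^{-1}\subseteq Fg^{-1}$, so by the claim $Y$ has compact
closure. The same is then true of $g^{-1}V\cap L^{-1}$. Countably many
sets $g^{-1}V$ cover $G$, and the lemma follows.
\end{proof}

For each $A\in\M$ fix closed nowhere dense sets $F^A_i$, $i\in\omega$,
that cover $A$, and put
$$L(A)=\{z:\exists i,n\ \ \emptyset\neq(H\cap O_n)z\subseteq F^A_i\},
\qquad R(A,B)=L(A)^{-1}L(B).$$
By Lemma \ref{compact}, $R(A,B)$ is contained in a $\sigma$-compact set.
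Compact subsets of $G$ are nowhere dense, so $R(A,B)\in\M$.

Let $\mathcal A$, $\mathcal B$ and $z$ be as in $\psi_\M$. If
$zs^{-1}\in L(A)$ and $zt^{-1}\in L(B)$, then $st^{-1}\in R(A,B)$. Hence
one of the two families, call it $\mathcal C$, satisfies
$zs^{-1}\notin L(A)$ for all $(A,s)\in\mathcal C$. For each such pair the
sets $F^A_is\cap Hz$ are nowhere dense in the Polish space $Hz$. Since
$|\mathcal C|<\cov(\M)$, the sets $As$ with $(A,s)\in\mathcal C$ do not
cover $Hz$.
\end{proof}

\begin{theorem}\label{measure}
If $G$ is locally compact, then $\psi_\N$ holds.
\end{theorem}
\begin{proof}
Let $\mu$ be a right Haar measure. It has no atoms. We work in the real
Hilbert space $L^2(\mu)$, with norm $\|\cdot\|$, and write
$\tau_wh(x)=h(xw^{-1})$. Each $\tau_w$ is an isometry, the map
$w\mapsto\tau_wh$ is continuous, and
$$\langle\tau_sg,\tau_zh\rangle=\langle g,\tau_{zs^{-1}}h\rangle.$$
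Let $C^+$ be the set of nonnegative continuous functions with compact
support.

The first lemma is a uniform version of the computation in \cite{Bar}. It
produces a small set that is almost uncorrelated with \emph{every}
translate of itself by an element not too close to $1$. In $2^I$, sets
with almost independent translates are obtained in \cite{BS} by a random
choice. Here we use a different scale on each piece of a partition.

\begin{lemma}\label{decor}
For every finite $\Theta\subseteq C^+$ and $\varepsilon>0$ there is
$M\ge1$ with the following property. Let $\gamma>0$, let $V$ be a
neighborhood of $1$, and let $\mathcal K\subseteq L^2(\mu)$ be compact.
Then there is $f\in C^+$ with $f\le M$ and $\mu(\supp f)<\varepsilon$ such
that for every $\theta\in\Theta$ the function $g=\theta f-\theta$
satisfies
\begin{enumerate}
\item $|\langle g,\xi\rangle|<\gamma$ for all $\xi\in\mathcal K$,
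\item $|\langle g,\tau_wg\rangle|<\gamma$ for all $w\notin V$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Omega$ be a compact set containing the supports of all members of
$\Theta$, and take $M>\max\{1,\mu(\Omega)/\varepsilon\}$. Given $\gamma$,
$V$ and $\mathcal K$, partition $\Omega$ into Borel sets $Z_1,\dots,Z_J$
with $Z_j^{-1}Z_j\subseteq V$.

Each $Z_j$ of positive measure contains a sequence of independent Borel
subsets $D$ of relative measure $1/M$. The corresponding functions
$M1_D-1_{Z_j}$ are orthogonal and bounded in norm. So they, and their
products with any $\theta\in\Theta$, tend to $0$ weakly, and hence
uniformly on compact subsets of $L^2(\mu)$. We can therefore choose, for
$j=1,\dots,J$ in turn, a set $D_j\subseteq Z_j$ with
$\mu(D_j)=\mu(Z_j)/M$ such that $e_j=M1_{D_j}-1_{Z_j}$ satisfies
$$|\langle\theta e_j,\xi\rangle|<\frac{\gamma}{2J^2}$$
for all $\theta\in\Theta$ and all $\xi$ in the compact set
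$$\mathcal K\cup\{\tau_w(\theta e_i):i<j,\ w\in\Omega^{-1}\Omega\}.$$
(If $\mu(Z_j)=0$, take $D_j=\emptyset$.)

Let $D=\bigcup_jD_j$ and $f^0=M1_D$. Then $\mu(D)<\varepsilon$, and
$g^0=\theta f^0-\theta=\sum_j\theta e_j$ satisfies (1) with the bound
$\gamma/2$. To check (2), let $w\notin V$. If $w\notin\Omega^{-1}\Omega$,
then $\langle g^0,\tau_wg^0\rangle=0$. Otherwise expand this product into
the terms $\langle\theta e_j,\tau_w(\theta e_i)\rangle$. The terms with
$i=j$ vanish, because $Z_j\cap Z_jw=\emptyset$. The terms with $i<j$ are
smaller than $\gamma/2J^2$ in absolute value. So are the terms with $i>j$,
as they equal $\langle\theta e_i,\tau_{w^{-1}}(\theta e_j)\rangle$. Thus
(2) also holds with the bound $\gamma/2$.

By regularity of $\mu$ and Urysohn's lemma, $f^0$ can be approximated in
$L^2(\mu)$ by functions $f\in C^+$ with $f\le M$ and
$\mu(\supp f)<\varepsilon$. Since $\mathcal K$ is bounded and each
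$\tau_w$ is an isometry, any sufficiently good approximation works.
\end{proof}

Fix the following objects.
\begin{itemize}
\item Compact sets $\Omega_0\subseteq\Omega_1\subseteq\cdots$ covering
  $G$, and numbers $\eta_n=2^{-n-2}$.
\item Functions $\theta_j\in C^+$, $j\in\omega$, with
  $\int\theta_0\,d\mu=1$, such that every $h\in C^+$ can be squeezed as
  $\theta_i\le h\le\theta_j$ with $\theta_j-\theta_i$ arbitrarily small in
  both $L^1(\mu)$ and $L^2(\mu)$.
\item For each $A\in\N$, a function $\phi_A=\sum_{k\ge0}1_{W_k}$, where
  the sets $W_k\supseteq A$ are open and $\mu(W_k)\le4^{-k-1}$. It is
  lower semicontinuous, it is infinite on $A$, and $\|\phi_A\|\le1$.
\end{itemize}
The construction also takes as a parameter a sequence of null sets $B_j$,
$j\in\omega$. It matters only for Theorem \ref{very}, and for now it can
be arbitrary.

We define $f_n\in C^+$ by induction. Given $f_i$ for $i<n$, put
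$\pi_a=\theta_0\prod_{i\in a}f_i$ for $a\subseteq n$, and
$$\Theta_n=\{\pi_a:a\subseteq n\}\cup\{\theta_j:j\le n\}.$$
Let $M_n$ be given by Lemma \ref{decor} for $\Theta_n$ and
$\varepsilon=2^{-n}$, and let
$$K_n=2\,|\Theta_n|\,M_n^2\,\eta_n^{-2}\max_{\theta\in\Theta_n}\|\theta\|^2.$$
The modular function is bounded on compact sets and $\mu(\{1\})=0$. So
there is a symmetric open neighborhood $V_n$ of $1$ such that
$$K_n^2\,\mu(w^{-1}V_nV_n)\le2^{-n}\quad\text{for all }w\in\Omega_n.$$
Let $f_n$ be given by Lemma \ref{decor} for $\gamma=\eta_n^2/2$ and
$V=V_n$. For $\mathcal K$ take the functions $\tau_{w^{-1}}\phi_{B_j}$,
with $j\le n$ and $w\in\Omega_n$, together with the indicator of
$\bigcup_{\theta\in\Theta_n}\supp\theta$. In particular
\begin{equation}\label{mass}
\Big|\int\theta f_n\,d\mu-\int\theta\,d\mu\Big|<\eta_n
\quad\text{for }\theta\in\Theta_n.
\end{equation}

Now define
\begin{align*}
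H&=\{x:\exists^\infty n\ x\in\supp f_n\},\\
L_n(A)&=\{w\in\Omega_n:\exists\theta\in\Theta_n\
  \langle\phi_A,\tau_w(\theta f_n-\theta)\rangle>\eta_n\},\\
R(A,B)&=\{x:\exists^\infty n\ x\in L_n(A)^{-1}L_n(B)\}.
\end{align*}
The set $H$ is null by the Borel--Cantelli lemma. By the choice of
$\mathcal K$,
\begin{equation}\label{param}
L_n(B_j)=\emptyset\quad\text{for }n\ge j.
\end{equation}

\begin{lemma}\label{null}
$R(A,B)\in\N$ for all $A,B\in\N$.
\end{lemma}
\begin{proof}
Fix $n$ and $\theta\in\Theta_n$, and let $g=\theta f_n-\theta$, so that
$\|g\|\le M_n\|\theta\|$. Suppose that $k\geq1$ and that
$w_1,\dots,w_k\in\Omega_n$ satisfy
$\langle\phi_A,\tau_{w_i}g\rangle>\eta_n$ for all $i$, and
$w_jw_i^{-1}\notin V_n$ for $i\neq j$. By the Cauchy--Schwarz inequality
and Lemma \ref{decor}(2),
$$k^2\eta_n^2<\Big\|\sum_i\tau_{w_i}g\Big\|^2\le
k\|g\|^2+\frac{k^2\eta_n^2}{2}.$$
Hence $k<2\|g\|^2\eta_n^{-2}\le K_n/|\Theta_n|$.

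Taking a maximal such sequence for each $\theta$, we see that $L_n(A)$ is
covered by at most $K_n$ sets $V_nw$ with $w\in\Omega_n$. The same holds
for $L_n(B)$. So $L_n(A)^{-1}L_n(B)$ is covered by at most $K_n^2$ sets of
the form $w^{-1}V_nV_nw'$ with $w\in\Omega_n$. Their total measure is at
most $2^{-n}$, and the Borel--Cantelli lemma applies.
\end{proof}

For $A\in\N$ and $s,z\in G$ let
$$S(A,s,z)=\{n:zs^{-1}\in L_n(A)\}.$$
Since $(zs^{-1})^{-1}(zt^{-1})=st^{-1}$, we have for every $z$
\begin{equation}\label{ad}
st^{-1}\notin R(A,B)\ \Longrightarrow\
S(A,s,z)\cap S(B,t,z)\text{ is finite}.
\end{equation}
Also $zs^{-1}\in\Omega_n$ for large $n$. So for all but finitely many
$n\notin S(A,s,z)$,
\begin{equation}\label{step}
\langle\tau_s\phi_A,\tau_z(\theta f_n)\rangle\le
\langle\tau_s\phi_A,\tau_z\theta\rangle+\eta_n
\quad\text{for all }\theta\in\Theta_n.
\end{equation}

We will find points of $Hz$ with the help of measures built like Riesz
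products.

\begin{lemma}\label{limit}
Suppose that the functions $h_n\in C^+$ have decreasing supports and that
$1/2\le\int h_n\,d\mu\le3/2$. There is a nonzero finite Borel measure
$\nu$, concentrated on $\bigcap_n\supp h_n$, such that $As$ is $\nu$-null
whenever $A\in\N$, $s\in G$ and
$\sup_n\langle\tau_s\phi_A,h_n\rangle<\infty$.
\end{lemma}
\begin{proof}
The measures $h_n\,d\mu$ live on the compact metrizable space
$\supp h_0$. Let $\nu$ be the weak$^*$ limit of a subsequence. It has mass
at least $1/2$ and is concentrated on each $\supp h_n$. Since
$\tau_s\phi_A$ is nonnegative and lower semicontinuous,
$\int\tau_s\phi_A\,d\nu\le\sup_n\langle\tau_s\phi_A,h_n\rangle$. It remains
to note that $\tau_s\phi_A$ is infinite on $As$.
\end{proof}

Let $\mathcal A$, $\mathcal B$ and $z$ be as in $\psi_\N$. If $S(A,s,z)$
is infinite for some $(A,s)\in\mathcal A$, let $S$ be this set and let
$\mathcal C=\mathcal B$. Otherwise let $S=\omega$ and
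$\mathcal C=\mathcal A$. In both cases $S$ is infinite and, using
\eqref{ad} in the first case, it has finite intersection with $S(A,s,z)$
for every $(A,s)\in\mathcal C$.

Put $h_n=\tau_z\pi_{S\cap n}$. Thus $h_{n+1}=h_n$ for $n\notin S$, and
$h_{n+1}=\tau_z(\pi_{S\cap n}f_n)$ for $n\in S$. By \eqref{mass}, all
$h_n$ have integral between $1/2$ and $3/2$. By \eqref{step}, for each
$(A,s)\in\mathcal C$ and all sufficiently large $n$,
$$\langle\tau_s\phi_A,h_{n+1}\rangle\le
\langle\tau_s\phi_A,h_n\rangle+\eta_n.$$
So Lemma \ref{limit} gives a nonzero measure $\nu$ on
$\bigcap_{n\in S}(\supp f_n)z\subseteq Hz$ for which all the sets $As$
with $(A,s)\in\mathcal C$ are null. Since $|\mathcal C|<\cov(\N)$, these
sets do not cover $Hz$.
\end{proof}

For Theorem \ref{very} we replace the two families in $\psi_\N$ by the
branches of an Aronszajn tree. The use of such trees to build special sets
of reals goes back to Todor\v{c}evi\'c (see \cite{GM}) and also appears in
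\cite{BS}. Here the nodes carry translations rather than perfect sets.

\begin{proof}[Proof of Theorem \ref{very}]
We keep the notation of the last proof. Let
$\{A_\alpha:\alpha<\omega_1\}$ list the Borel null sets, and let
$G=\{z_\xi:\xi<\omega_1\}$. For each $\alpha$ carry out the construction
above with a parameter sequence that includes all $A_\beta$ with
$\beta<\alpha$. Denote the resulting objects by $f^\alpha_n$, $H^\alpha$,
$R^\alpha$ and $S^\alpha$.

Let $T$ be an Aronszajn tree: it has height $\omega_1$, countable levels
and no uncountable chain. Write $|p|$ for the level of a node $p$, and put
$A_p=A_{|p|}$. Well-order $T$ in type $\omega_1$. By Lemma \ref{null} we
can choose $t_p\in G$ recursively so that
$$t_pt_q^{-1}\notin R^\alpha(A_p,A_q)$$
whenever $\alpha\le|p|$ and $q$ precedes $p$ in this well-ordering.

Fix $\alpha$ and $\xi$, and consider the sets $S^\alpha(A_q,t_q,z_\xi)$
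for $q\in T$. Those with $|q|<\alpha$ are finite by \eqref{param}, and any
two of the others have finite intersection by \eqref{ad}. So there are a
node $p(\alpha,\xi)$ of level at least $\alpha$ and an infinite set
$S_{\alpha,\xi}\subseteq\omega$ such that
\begin{equation}\label{one}
S_{\alpha,\xi}\cap S^\alpha(A_q,t_q,z_\xi)\text{ is finite for all }
q\neq p(\alpha,\xi).
\end{equation}
Indeed, if one of the sets is infinite, take this set and its node.
Otherwise take $\omega$ and any node of level $\alpha$.

\begin{lemma}\label{point}
For every $r\in T$ and $\delta<\omega_1$ there is $x\in G$ such that
\begin{enumerate}
\item $x\notin A_qt_q$ for all $q\le_Tr$,
\item $x\in H^\alpha z_\xi$ for all $\alpha,\xi<\delta$ with
  $p(\alpha,\xi)\not\le_Tr$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\{\chi_j:j\in\omega\}$ list the functions $\tau_{t_q}\phi_{A_q}$ for
$q\le_Tr$. We may assume that some pair $(\alpha,\xi)$ occurs in (2), since
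otherwise the lemma is trivial. For such a pair put
$e_n=\tau_{z_\xi}f^\alpha_n$. We claim that for all $h\in C^+$ and all $j$,
as $n\to\infty$ within $S_{\alpha,\xi}$,
\begin{equation}\label{weak}
\int he_n\,d\mu\longrightarrow\int h\,d\mu\quad\text{and}\quad
\limsup\,\langle\chi_j,he_n\rangle\le\langle\chi_j,h\rangle.
\end{equation}
For $h=\tau_{z_\xi}\theta_i$ this follows from \eqref{mass}, \eqref{step}
and \eqref{one}. The general case follows by squeezing $h$ between two
such functions, since $e_n\ge0$ and $\chi_j\ge0$.

List the pairs occurring in (2) as $(\alpha_k,\xi_k)$, $k\in\omega$, each
of them infinitely often. Let $h_0=\theta_0$. Given $h_k$, use
\eqref{weak} to find $n\ge k$ such that
$h_{k+1}=h_k\cdot\tau_{z_{\xi_k}}f^{\alpha_k}_n$ satisfies
$$\Big|\int h_{k+1}\,d\mu-\int h_k\,d\mu\Big|<\eta_k\quad\text{and}\quad
\langle\chi_j,h_{k+1}\rangle\le\langle\chi_j,h_k\rangle+\eta_k
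\ \text{ for }j\le k.$$
Every point of $\bigcap_k\supp h_k$ satisfies (2). Let $\nu$ be the measure
on this set given by Lemma \ref{limit}. The countably many sets $A_qt_q$
with $q\le_Tr$ are $\nu$-null, so $\nu$-almost every point satisfies (1)
as well.
\end{proof}

For each $\delta<\omega_1$ pick a node $r_\delta$ of level $\delta$, and
let $x_\delta$ be given by Lemma \ref{point} for $r_\delta$ and $\delta$.
Put $X=\{x_\delta:\delta<\omega_1\}$.

The set $X$ is very meager. To see this, fix $\beta$. By Lemma
\ref{point}(1), no $x_\delta$ with $\delta\ge\beta$ lies in the countable
intersection $\bigcap_{|q|=\beta}A_\beta t_q$. The remaining points form a
countable set, which is missed by one further translate of $A_\beta$.

Now let $D\subseteq\omega_1$ be uncountable, and suppose that
$Y=\{x_\delta:\delta\in D\}$ is strongly meager. For each $\alpha$ there
is $\xi$ with $Y\cap H^\alpha z_\xi=\emptyset$. By Lemma \ref{point}(2),
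$p(\alpha,\xi)\le_Tr_\delta$ for all $\delta\in D$ greater than $\alpha$
and $\xi$. So there is a node $p_\alpha$ of level $\alpha$ such that
$p_\alpha\le_Tr_\delta$ for all but countably many $\delta\in D$. Any two
of the nodes $p_\alpha$ lie below a common $r_\delta$. They therefore form
an uncountable chain in $T$, a contradiction.

Thus no uncountable subset of $X$ is strongly meager. Taking $D=\omega_1$
shows that $X$ itself is not strongly meager, so $X$ is uncountable.
\end{proof}

{\bf Remarks}

\begin{enumerate}
\item Both hypotheses of Theorem \ref{main} follow from $\MA$. The first
  also holds in the Cohen model, and the second in the random model.
\item Some hypothesis beyond $\ZFC$ is needed. Prikry sets have strong
  measure zero (see \cite{HZin}), and the Borel Conjecture makes all
  separable metric spaces of strong measure zero countable \cite{Car}. So
  it is consistent that $\M^\star$ is the ideal of countable sets in every
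  Polish group. It is also consistent that all strongly meager subsets of
  $2^\omega$ are countable \cite{Car}.
\item Theorems \ref{category} and \ref{measure} are theorems of $\ZFC$.
  Applying $\psi_\M$ to one-element families shows that Carlson's property
  of the meager ideal fails in every Polish group that is not locally
  compact.
\item We do not know whether Theorem \ref{very} has an analogue for
  category, that is, whether under $\CH$ every non-locally compact Polish
  group has an uncountable strong measure zero set with no uncountable
  Prikry subset.
\end{enumerate}

\end{document}
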